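\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Sk}{\mathcal S}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SN}{\operatorname{SN}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The separability threshold for unitarily invariant states]{The separability threshold for unitarily invariant random quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider unitarily invariant random states on $\C^n\otimes\C^d$, with $n$ fixed and $d\to\infty$. For every $n$, we show that the amount of white noise needed to make such a state separable converges almost surely to a constant, given by two dual variational problems involving the limiting spectrum. For large $n$ we locate the transition explicitly. If $F$ is the fidelity with the maximally mixed state, separability sets in at $n(1-F)\sim1$, and more generally the Schmidt number is $n(1-F)$ to leading order. Random induced states with an environment of dimension $cnd$ therefore have a sharp threshold $c_n\sim n/4$. We also remove the logarithmic factor from the threshold estimate of Aubrun, Szarek and Ye.
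\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The standard model of a random mixed state is the induced ensemble \cite{ZS01}, obtained by discarding the last factor of a uniformly random pure state on $\C^n\otimes\C^d\otimes\C^s$. The values of $s$ at which the usual entanglement criteria stop working are known exactly; see \cite{Aub12,BN13}, the review \cite{CN16}, and \cite{LM26} for a recent example. Separability itself is less well understood. Aubrun, Szarek and Ye \cite{ASY14} showed that for $n\le d$ it sets in when $s$ is of order $n^2d$, up to logarithmic factors.

Nechita \cite{Nec18} studied the larger class of unitarily invariant ensembles with a limiting spectral distribution $\mu$, in the regime where $n$ is fixed and $d\to\infty$. He described the PPT property by a free convolution, and he gave conditions on $\mu$ which imply separability or entanglement. These conditions do not meet. For induced states with $s\sim cnd$, they give entanglement for $c<(n-1)^2/(4n)$ and separability for $c$ larger than about $4n^2$. The entanglement condition uses a witness correlated with the state, as in \cite{CHN17}. Lower bounds of order $n$ for the Schmidt number $\SN$ of random states appear in \cite{SWZ11,HLLM18} and \cite[Section 9]{Nec18}. We are not aware of upper bounds with a matching constant.

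In this paper we determine where the transition occurs. For a compactly supported probability measure $\mu$ on $[0,\infty)$ with mean $m>0$, put
$$F=F(\mu):=\frac1m\left(\int\sqrt x\,d\mu(x)\right)^2 .$$
This is the limiting fidelity between the random state and the maximally mixed state. Our main results are the following; see Theorems \ref{thm:exact}, \ref{thm:lower} and \ref{thm:upper}.

\begin{theorem}\label{thm:main}
Let $X_d\in\M_n(\C)\otimes\M_d(\C)$ be positive semidefinite unitarily invariant random matrices converging strongly to $\mu$. The following statements hold almost surely, for all large $d$.
\begin{enumerate}
\item For all $n\ge2$ and $k\le n$, let $r_{n,k}(\mu)$ be the number defined in \eqref{eq:r}. Then $\SN(X_d)\le k$ if $r_{n,k}(\mu)<0$, and $\SN(X_d)>k$ if $r_{n,k}(\mu)>0$.
\item For all $n\ge 2$, we have $\SN(X_d)\ge n(1-F)$. In particular, $X_d$ is entangled if
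$$n(1-F)>1.$$
\item Let $\varepsilon>0$ and $L\ge1$. If $\supp\mu\subseteq[0,Lm]$ and $n\ge n_0(\varepsilon,L)$, then
$$\SN(X_d)\le\max\big(1,\lceil(1+\varepsilon)\,n(1-F)\rceil\big).$$
In particular, $X_d$ is separable if $n(1-F)\le 1/(1+\varepsilon)$.
\end{enumerate}
\end{theorem}

Part (3) requires no lower bound on the spectrum, so it covers rank-deficient states. Parts (2) and (3) show that, for every $\mu$, the ratio $\SN(X_d)/n$ tends to $1-F(\mu)$ when $d\to\infty$ and then $n\to\infty$. For induced states we obtain a sharp threshold $c=c_n$ for each $n$, with $c_n\sim n/4$. A separate, elementary argument shows that $s\ge1300\,n^2d$ suffices for separability for all $n\le d$, which removes the logarithms from \cite{ASY14}.

We do not have a closed formula for $r_{n,k}(\mu)$, and part (1) leaves the case $r_{n,k}(\mu)=0$ undecided. For fixed $n$, fidelity alone cannot give an exact criterion: the example at the end of Section \ref{sec:sufficient} shows that $n_0$ must depend on $L$.

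Sections \ref{sec:free} and \ref{sec:sep} collect what we need about free products and separability. The three parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:exact}, \ref{sec:necessary} and \ref{sec:sufficient}. Section \ref{sec:induced} treats induced states.

\section{Strong convergence and free products}\label{sec:free}

We write $\M_n=\M_n(\C)$ and identify $z\in\M_n$ with $z\otimes I_d$. A random matrix $X_d\in\M_n\otimes\M_d$ is \emph{unitarily invariant} if its law is invariant under conjugation by $\mathcal U_{nd}$. The sequence $(X_d)$ \emph{converges strongly} to $\mu$ if, almost surely, its empirical eigenvalue distribution tends to $\mu$ and its spectrum tends to $\supp\mu$ in the Hausdorff distance. From now on, $X_d$ and $\mu$ are as in Theorem \ref{thm:main}.

Let $\B=C(\supp\mu)$, and let $x\in\B$ be the identity function. Let $(\A,\tau)$ be the reduced free product of $\M_n$, with its normalized trace, and $(\B,\mu)$. The state $\tau$ is a faithful trace, and we put $\|y\|_2=\tau(y^*y)^{1/2}$. Normalized matrix traces are also denoted by $\tau$.

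By the theorem of Collins and Male \cite[Theorem 1.4]{CM14}, used as in \cite[Section 5]{Nec18}, the following holds almost surely: for every non-commutative polynomial $P$ with coefficients in $\M_n$,
\begin{equation}\label{eq:CM}
\tau(P(X_d))\to\tau(P(x))\qquad\text{and}\qquad\|P(X_d)\|\to\|P(x)\|.
\end{equation}
We fix such an outcome. By approximation, \eqref{eq:CM} extends to expressions built with continuous functional calculus, inverses of invertible elements of $\A$, and integrals over compact families of coefficients. By equicontinuity, the convergence is uniform when the coefficients range over a compact set.

Let $\M_n^\circ$ and $\B^\circ$ be the subspaces of elements of trace zero. A \emph{reduced word} is a product of letters taken alternately from these two spaces. The space $L^2(\A)$ is the orthogonal sum of $\C1$ and of the corresponding alternating Hilbert tensor products. We use the following form of Haagerup's inequality \cite{Haa79,RX06}, and recall the proof in order to track the constants.

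\begin{lemma}\label{lem:haagerup}
Let $V_1,\dots,V_l$ be finite dimensional subspaces, contained alternately in $\M_n^\circ$ and $\B^\circ$ (starting with either), such that $\|c\|\le D_i\|c\|_2$ on $V_i$. Then every $y\in\operatorname{span}(V_1\cdots V_l)$ satisfies
$$\|y\|\le\Big(l+1+\sum_iD_i\Big)\|y\|_2 .$$
\end{lemma}

\begin{proof}
Let $P_i$ be the projection of $L^2(\A)$ onto the words whose first letter lies in the same algebra as $V_i$. A letter $c\in V_i$ acts as $\ell(c)+P_icP_i+\ell(c^*)^*$, where $\ell(c)=P_icP_i^\perp$ satisfies $\ell(c)^*\ell(c')=\tau(c^*c')P_i^\perp$. Since $P_iP_{i+1}=0$,
$$c_1\cdots c_l=\sum_{i=0}^l\ell(c_1)\cdots\ell(c_i)\,\ell(c_{i+1}^*)^*\cdots\ell(c_l^*)^*+\sum_{i=1}^l\ell(c_1)\cdots\ell(c_{i-1})\,P_ic_iP_i\,\ell(c_{i+1}^*)^*\cdots\ell(c_l^*)^*.$$
Expand $y$ in orthonormal bases of the $V_i$. Each of the $2l+1$ resulting operators has the form $\sum_{\alpha,\beta}L_\alpha c_{\alpha\beta}L_\beta'^*$, where $(L_\alpha)$ and $(L'_\beta)$ are two families of contractions with mutually orthogonal ranges. Its norm is thus at most $(\sum\|c_{\alpha\beta}\|^2)^{1/2}$. This is at most $\|y\|_2$ for the terms of the first sum, and at most $D_i\|y\|_2$ for those of the second.
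\end{proof}

We record two consequences. If $c_1\cdots c_l$ is a reduced word with $\|c_i\|_2\le\beta_i$ and $\|c_i\|\le D\beta_i$, where $D\ge1$, then
\begin{equation}\label{eq:H1}
\|c_1\cdots c_l\|\le(2l+1)D\prod_i\beta_i .
\end{equation}
Next, for $j\geq 1$, $b_1,\dots,b_j\in\B^\circ$ and $K\in\M_n\otimes(\M_n^\circ)^{\otimes(j-1)}\otimes\M_n$, define $K[b_1,\dots,b_j]$ by linear extension of $z_0\otimes\cdots\otimes z_j\mapsto z_0b_1z_1\cdots b_jz_j$. If $\|b_i\|_2\le\beta_i$ and $\|b_i\|\le D\beta_i$, where $D\ge\sqrt n$, then
\begin{equation}\label{eq:H2}
\|K[b_1,\dots,b_j]\|\le14\,jD\,\|K\|_2\prod_i\beta_i .
\end{equation}
To see this, split the two outer legs of $K$ into scalar and traceless parts. Then apply the lemma to the four orthogonal pieces, using $\|z\|\le\sqrt n\|z\|_2$ on $\M_n$.

\section{The separability problem}\label{sec:sep}

Let $\Gr_k$ be the set of orthogonal projections of rank $k$ in $\M_n$, with its invariant probability measure $dp$. A unital $C^*$-algebra $\mathcal C$ containing $\M_n$ unitally has the form $\M_n\otimes\mathcal C_0$. Let $\Sk_k(\mathcal C)$ be the cone of finite sums of elements $pyy^*p$, with $p\in\Gr_k$ and $y\in\mathcal C$. For $\mathcal C=\M_n\otimes\M_d$, this is the closed cone of positive matrices of Schmidt number at most $k$, and $k=1$ gives the separable cone.

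A self-adjoint element $w$ is \emph{$k$-block-positive} if $pwp\ge0$ for all $p\in\Gr_k$. In $\M_n\otimes\M_d$ and in $\A$, this is equivalent to $\tau(wy)\ge0$ for all $y\in\Sk_k$.

For a unit vector $v\in\C^n$, put $y_v=(v^*\otimes1)y(v\otimes1)\in\mathcal C_0$. The next lemma rests on the usual expansion in product projections, as in \cite{BCJ99}. It weakens the positivity condition in the first criterion of \cite[Proposition 7.1]{Nec18} to block-positivity.

\begin{lemma}\label{lem:linear}
Let $y\in\mathcal C$ be self-adjoint. If $(n+1)y_v\ge\Tr_ny$ for all unit vectors $v$, then $y\in\Sk_1(\mathcal C)$. In particular, $1+y\in\Sk_1(\mathcal C)$ whenever $\sup_v\|y_v\|\le1/(2n+1)$.
\end{lemma}

\begin{proof}
The identity $\int(v^*zv)\,vv^*\,dv=(z+\Tr z)/(n(n+1))$, for $z\in\M_n$, gives
$$y=n\int vv^*\otimes\big((n+1)y_v-\Tr_ny\big)\,dv .$$
By Carath\'eodory's theorem applied to $(vv^*)^{\otimes2}$, the integral can be replaced by a finite convex combination. For the last claim, note that $\Tr_ny$ is a sum of $n$ elements of the form $y_v$.
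\end{proof}

For a self-adjoint matrix $X$, we use a signed version of the random robustness of \cite{VT99}:
$$r_k(X):=\min\{\lambda\in\mathbb R:X+\lambda I\in\Sk_k\}.$$
Thus $\SN(X)\le k$ if and only if $r_k(X)\le0$. The function $r_k$ is convex, and by Lemma \ref{lem:linear} it is $(2n+1)$-Lipschitz for the operator norm.

\section{A necessary and sufficient condition}\label{sec:exact}

Define
\begin{equation}\label{eq:r}
r_{n,k}(\mu):=\sup\{-\tau(wx):w\in\A\text{ is $k$-block-positive},\ \tau(w)=1\}.
\end{equation}

\begin{theorem}\label{thm:exact}
For all $n\ge2$ and $1\le k\le n$, almost surely,
$$\lim_{d\to\infty}r_k(X_d)=r_{n,k}(\mu)=\inf\{\lambda\in\mathbb R:x+\lambda\in\Sk_k(\A)\}.$$
\end{theorem}

The difficulty is that the dual of $\A$ contains functionals which are singular with respect to $\tau$, whereas \eqref{eq:r} only involves densities. We get around this by a smoothing argument modeled on \cite{Haa79}.

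\begin{lemma}\label{lem:smooth}
For every $\eta>0$ there is a unital positive $\M_n$-bimodule map $T:\A\to\A$ which is symmetric on $L^2(\A)$, extends to a bounded map $L^2(\A)\to\A$, and satisfies $\|Tx-x\|\le\eta$.
\end{lemma}

\begin{proof}
Let $(f_i)$ be a finite continuous partition of unity on $\supp\mu$, made of non-zero functions with supports of diameter at most $\eta/2$. The map $\Phi(b)=\sum_if_i\,\tau(f_ib)/\tau(f_i)$ on $\B$ is unital, completely positive, trace preserving, symmetric and of finite rank, and $\|\Phi(x)-x\|\le\eta/2$.

For $0<\theta<1$, let $T$ be the free product of the identity of $\M_n$ and of $\theta\Phi+(1-\theta)\tau$. This is the map determined by $T|_{\M_n}=\mathrm{id}$ and
$$T\big(K[b_1,\dots,b_j]\big)=\theta^jK[\Phi(b_1),\dots,\Phi(b_j)].$$
Free products of state preserving unital completely positive maps are completely positive \cite{BD01}, so $T$ is positive. The formula shows that $T$ is symmetric and bimodular. Lemma \ref{lem:haagerup}, applied to the finite dimensional spaces $\M_n^\circ$ and $\Phi(\B^\circ)$, gives $\|Ty\|\le C\sum_j(j+1)\theta^j\|y\|_2$ with $C=C(n,\Phi)$. It remains to take $\theta$ close to $1$.
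\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Write $r^-$ for the supremum \eqref{eq:r} and $r^+$ for the infimum in the statement.

Suppose that $x+\lambda=\sum_ip_iy_iy_i^*p_i$. Approximate the $y_i$ by polynomials in $x$ and evaluate these at $X_d$. By \eqref{eq:CM}, the distance from $X_d+\lambda I$ to $\Sk_k$ tends to $0$. Hence $\limsup r_k(X_d)\le r^+$.

Let $w$ be as in \eqref{eq:r}, and let $P$ be a self-adjoint polynomial with $\|P(x)-w\|\le\eta$. By uniform convergence over $\Gr_k$, the matrix $W_d=P(X_d)+2\eta I$ is $k$-block-positive for large $d$. Therefore $r_k(X_d)\ge-\tau(W_dX_d)/\tau(W_d)$. Letting $d\to\infty$ and then $\eta\to0$ gives $\liminf r_k(X_d)\ge r^-$.

It remains to show that $r^+\le r^-$. The element $y=x+r^-$ satisfies $\tau(wy)\ge0$ for every $k$-block-positive $w\in\A$. The maps $T$ of Lemma \ref{lem:smooth} preserve $\Sk_k(\A)$, and $\|Ty-y\|\le\eta$.

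Let $\xi\in L^2(\A)$ be self-adjoint and non-negative on $\Sk_k(\A)$. Then $T\xi$ belongs to $\A$ and is $k$-block-positive, so $\langle\xi,Ty\rangle=\tau((T\xi)y)\ge0$. Letting $\eta\to0$ gives $\langle\xi,y\rangle\ge0$. By the Hahn--Banach theorem, $y$ is the $L^2$ limit of a sequence $y_i\in\Sk_k(\A)$. Then $Ty_i\to Ty$ in norm. So $Ty$, and hence $y$, lies in the norm closure of $\Sk_k(\A)$. By Lemma \ref{lem:linear}, $y+\delta\in\Sk_k(\A)$ for every $\delta>0$.
\end{proof}

A first application is a simple criterion valid for every $n$. It allows a ratio $\sigma/m$ of order $n^{-1/2}$, compared with $n^{-1}$ in \cite[Section 7]{Nec18}.

\begin{corollary}\label{cor:simple}
Suppose that $\mu$ has variance $\sigma^2$ and is supported in $[A,B]$. If
$$(n+1)A>B+2\sigma\sqrt{n-1}\,\big(n+1+\sqrt{n+1}\big),$$
then $r_{n,1}(\mu)<0$.
\end{corollary}

\begin{proof}
The element $nx_v$ has law $\mu^{\boxplus n}$ \cite{NS96}, and $n\Tr_nx$ has law $\mu^{\boxplus n^2}$ \cite[Theorem 5.1]{Nec18}. By \cite{CFZ15}, the support of $\mu^{\boxplus N}$ lies in $m(N-1)+[A-2\sigma\sqrt{N-1},B+2\sigma\sqrt{N-1}]$. The hypothesis therefore gives $\delta>0$ such that $(n+1)x_v-\Tr_nx\ge\delta$ for all $v$. Apply Lemma \ref{lem:linear} to $x-\delta$.
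\end{proof}

\section{Necessary conditions: the inverse square root witness}\label{sec:necessary}

The witness of \cite[Section 8]{Nec18} is an affine function of the state. We use a shift of its inverse square root instead. The inequality \eqref{eq:compress} below is a form of the known bounds for free compressions; see \cite{Leh99,BCN12}.

\begin{theorem}\label{thm:lower}
If $F(\mu)<1-k/n$, then $r_{n,k}(\mu)>0$. Hence $\SN(X_d)>k$ for all large $d$, almost surely.
\end{theorem}

\begin{proof}
Put $t=k/n$. Let $p\in\Gr_k$, and let $c\in\B$ be positive and invertible. Let $Q_1$ and $Q_2$ be the projections of $L^2(\A)$ onto the words, including the empty word, which do not begin in $\B^\circ$ and in $\M_n^\circ$, respectively. Then $Q_1+Q_2\ge1$.

In the factorization $L^2(\A)=L^2(\B)\otimes\operatorname{ran}Q_1$, the element $c$ acts on the first factor and $Q_1=|1\rangle\langle1|\otimes1$. The Cauchy--Schwarz inequality gives $Q_1\le\tau(c^{-1})c$. In the analogous factorization for $\M_n$, we have $pQ_2p=|p\rangle\langle p|\otimes1\le tp$. Consequently
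\begin{equation}\label{eq:compress}
\tau(c^{-1})\,pcp\ge pQ_1p\ge(1-t)p .
\end{equation}
Thus $w=c-(1-t)/\tau(c^{-1})$ is $k$-block-positive, and $\tau(w)>0$ by Jensen's inequality. Take $c=(x+\delta)^{-1/2}$. As $\delta\to0$,
$$\tau(wx)\to\tau(\sqrt x)-\frac{(1-t)m}{\tau(\sqrt x)}=\frac m{\tau(\sqrt x)}\,(F-1+t)<0.\qedhere$$
\end{proof}

\section{Sufficient conditions: sums of alternating words}\label{sec:sufficient}

\begin{theorem}\label{thm:upper}
For all $\varepsilon>0$ and $L\ge1$ there is $n_0$ with the following property. If $n\ge n_0$, $\supp\mu\subseteq[0,Lm]$, and $k\ge1$ is an integer with $k\ge(1+\varepsilon)n(1-F(\mu))$, then almost surely $\SN(X_d)\le k$ for all large $d$.
\end{theorem}

We construct operators $R_p$, for $p\in\Gr_k$, such that the range of $X_d^{1/2}R_p$ lies in that of $p$. It then suffices to write the identity as a mixture of operators $R_phR_p^*$ with $h\ge0$. We first do this up to a small error, and then absorb the error by analytic continuation in $p$. The matrix $X_d$ is never inverted.

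Throughout this section, $C$ denotes constants depending only on $\varepsilon$ and $L$, and $n$ is large in terms of $\varepsilon$ and $L$. We may assume that $\varepsilon\le1/(4L)$ and that $k$ is the smallest admissible integer. Since $\tau(\sqrt x)\ge\sqrt{m/L}$, we have $F\ge1/L$, and so $t:=k/n$ lies in $[1/n,1-1/(2L)]$. Put
$$Y=\frac{\sqrt x}{\tau(\sqrt x)}=1+\phi,\qquad\varsigma=\tau(\phi^2)=\frac1F-1,\qquad\gamma=\frac1t-1 .$$
Then $\phi\in\B^\circ$, $\|\phi\|\le L$, $\varsigma\le L$, and $1/(2Lt)\le\gamma\le1/t\le n$. The hypothesis on $k$ gives
\begin{equation}\label{eq:kappa}
\kappa:=\varsigma\gamma=\frac{1-F}{t}\cdot\frac{1-t}{F}\le\kappa_0:=\frac1{1+\varepsilon}<1 .
\end{equation}
Set $\beta=(\kappa_0/\gamma)^{1/2}$. Then $\|\phi\|_2\le\beta$ and $\sqrt t/C\le\beta\le C\sqrt t$.

\subsection{The operators $R_e$}
We need to allow slightly oblique projections. Let $\omega=(1+\varepsilon/2)^{1/2}$, so that $\omega^2\kappa_0<1$, and consider the compact set of idempotents
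$$\mathcal I=\{ZpZ^{-1}:p\in\Gr_k,\ Z\in\mathrm{GL}_n(\C),\ \|Z\|\|Z^{-1}\|\le\omega\}\supseteq\Gr_k .$$
For $e\in\mathcal I$, the matrix $a_e=e/t-1$ is traceless, with $\|a_e\|_2\le\omega\sqrt\gamma$ and $\|a_e\|\le\omega/t$. For $p\in\Gr_k$ we have $\tau(a_p^2)=\gamma$.

By \eqref{eq:H1} with $D=Ct^{-1/2}$, we have $\|(a_e\phi)^j\|\le C(j+1)t^{-1/2}(\omega^2\kappa_0)^{j/2}$. We can therefore define
$$G_e=(1-a_e\phi)^{-1}=\sum_{j\ge0}(a_e\phi)^j,\qquad R_e=G_e\,e=t\,G_e(1+a_e).$$
Such sums of alternating words are familiar from the resolvent of a sum of free variables \cite{Haa97}. Since $1-a_e\phi=Y-e\phi/t$, we have $(1-e)(1-a_e\phi)=(1-e)Y$, and hence
\begin{equation}\label{eq:range}
(1-e)\,YR_e=0 .
\end{equation}

\begin{lemma}\label{lem:compare}
If $e,f\in\mathcal I$ have the same range, then $R_e=R_fM_{f,e}$, where $M_{f,e}=e+(a_e-a_f)\phi R_e$ satisfies $\|M_{f,e}\|\le C$.
\end{lemma}

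\begin{proof}
We have $(1-a_f\phi)R_e=M_{f,e}$. Also $fM_{f,e}=M_{f,e}$, because $fe=e$ and $a_e-a_f=(e-f)/t$. This proves the identity. Next,
$$(a_e-a_f)\phi R_e=t\sum_{j\ge0}(a_e-a_f)\phi(a_e\phi)^j(1+a_e).$$
Each summand is a sum of two reduced words. By \eqref{eq:H1}, the total norm is at most
$$Ct\cdot t^{-1/2}(1+\sqrt\gamma)\sum_j(j+1)(\omega^2\kappa_0)^{j/2}\le C.\qedhere$$
\end{proof}

\subsection{An approximate resolution of the identity}
Write $p^U=UpU^*$ for $U\in\mathcal U_n$, and put $\bar R=t^{-1}\int R_p\,dp$.

\begin{proposition}\label{prop:resolution}
The element $\bar R$ is invertible. There are elements $h_p=ph_pp\ge\frac{1-\kappa_0}2p$ of $\A$, depending continuously on $p\in\Gr_k$, such that the element $E$ defined by
\begin{equation}\label{eq:resolution}
\frac1t\int R_ph_pR_p^*\,dp=1+\bar RE\bar R^*
\end{equation}
satisfies
\begin{equation}\label{eq:small}
\iint\sup_{U\in\mathcal U_n}\|p^UEq^U\|\,dp\,dq\le\frac{Ct}{\sqrt n}.
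\end{equation}
\end{proposition}

\begin{proof}
We abbreviate $a=a_p$ and $G=G_p$. Put $\psi=\phi^2-\varsigma$ and $b=2(1-\varsigma)\phi+\psi$. Both belong to $\B^\circ$, with operator norm at most $C$ and $L^2$ norm at most $C\beta$. The \emph{degree} of a word is its number of letters in $\B^\circ$.

\smallskip\noindent\emph{Step 1: a norm.} For $y\in\A$, define
$$\nu(y)=\frac1t\left(\iint\|pyq\|^2\,dp\,dq\right)^{1/2}.$$
From $\int p\,dp=t$ and the Cauchy--Schwarz inequality, we get $\|y\|\le\nu(y)$ and $\nu(yy')\le\nu(y)\nu(y')$. Moreover $\nu(y^*)=\nu(y)$, and $\nu(Ty)\le\|T\|\nu(y)$ when $T$ commutes with $\M_n$.

Suppose that $b_1,\dots,b_j$ all equal $\phi$, except at most one which equals $\psi$ or $b$. Multiplying the outer legs of $K$ by $p$ and $q$ gives a tensor $pKq$ with $\iint\|pKq\|_2^2\,dp\,dq=t^2\|K\|_2^2$. So \eqref{eq:H2}, with $D=C\sqrt n$, gives
\begin{equation}\label{eq:nu}
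\nu(K[b_1,\dots,b_j])\le Cj\sqrt n\,\beta^j\|K\|_2 .
\end{equation}
Call \emph{remainder} a sum over $j\ge2$ of at most $Cj$ such terms of degree $j$, each with $\|K\|_2\le C\gamma^{j/2}/n$. Since $\beta^2\gamma=\kappa_0<1$, a remainder has $\nu$-norm at most $C/\sqrt n$.

\smallskip\noindent\emph{Step 2: averages over $\Gr_k$.} Let $p,q$ be independent and uniform, and put $u=\tau(a_pa_q)/\gamma\in[-1,1]$. Schur's lemma on $\M_n^\circ$ gives $\mathbb Eu^2=1/(n^2-1)$.

We claim that $\mathbb Eu^4\le C/n^4$. Put $\hat a=a_p/\sqrt{n\gamma}$, so that $\Tr\hat a=0$ and $\Tr\hat a^2=1$. Then $\mathbb Eu^4$ is the squared Hilbert--Schmidt norm of $\int\hat a^{\otimes4}dp$. By Schur--Weyl duality, this average is the orthogonal projection of $\hat a^{\otimes4}$ onto the span of the $24$ permutation operators $P_\pi$. The vectors $n^{-2}P_\pi$ have Gram matrix $I+O(1/n)$. Also $|\Tr(P_\pi\hat a^{\otimes4})|\le1$, since this is a product of traces of powers of $\hat a$. The claim follows.

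Hence $\mathbb E|u|^J\le C/n^3$ for all $J\ge3$. As $\|\int a^{\otimes J}dp\|_2^2=\gamma^J\mathbb Eu^J$ and $\gamma\le n$, we conclude that
\begin{equation}\label{eq:tensors}
\Big\|\int a^{\otimes J}dp\Big\|_2\le\frac{C\gamma^{j/2}}n\qquad\text{for }j\ge2,\ J\in\{j,j+1\}.
\end{equation}

Let $(z_\alpha)$ be a self-adjoint orthonormal basis of $(\M_n,\tau)$. The map $\mathcal E(y)=n^{-2}\sum_\alpha z_\alpha yz_\alpha$ is the conditional expectation onto the commutant of $\M_n$, and $\sum_\alpha z_\alpha\otimes z_\alpha=n\,\mathrm{Fl}$, where $\mathrm{Fl}$ is the flip. Let $c\in\{\phi,b\}$, and let $q\in\M_n$ be any orthogonal projection. Then $\mathcal E(qcq)=K[c]$ with $K=n^{-1}(1\otimes q)\mathrm{Fl}$. Multiplying on the left by a rank one projection of $\M_n$ does not change the norm of $\mathcal E(qcq)$, and it yields a tensor of $L^2$ norm at most $n^{-3/2}$. By \eqref{eq:H2},
\begin{equation}\label{eq:ptrace}
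\|\mathcal E(qcq)\|\le C\beta/n .
\end{equation}

\smallskip\noindent\emph{Step 3: the main term.} We have
\begin{equation}\label{eq:identity}
\frac{1-\kappa}t\,R_pR_p^*=G+G^*-1+(1-\varsigma)\,GaG^*+G\,a\psi a\,G^* .
\end{equation}
Indeed, multiply by $1-a\phi$ on the left and by $1-\phi a$ on the right. The left side becomes $(1-\kappa)(1+a)$ and the right side becomes $1-\varsigma a^2+(1-\varsigma)a$. These agree because $a^2=\gamma+(\gamma-1)a$.

Expanding $G$ writes the right side of \eqref{eq:identity} in reduced words. The part of degree $0$ is $1+(1-\varsigma)a$, and the part of degree $1$ is $a\phi+\phi a+aba$. In degree $j\ge2$ there are $2j+3$ words, each containing $j$ or $j+1$ copies of $a$. Since $\int a\,dp=0$, the bound \eqref{eq:tensors} gives
\begin{equation}\label{eq:main-term}
\frac{1-\kappa}t\int R_pR_p^*\,dp=1+\int aba\,dp+\text{remainder}.
\end{equation}

\smallskip\noindent\emph{Step 4: removing the term of degree one.} Put $p^\perp=1-p$ and
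$$\Gamma_p=n^{-2}\sum_\alpha pz_\alpha p^\perp\otimes p^\perp z_\alpha p=n^{-1}(p\otimes p^\perp)\mathrm{Fl},\qquad g_p=\frac1t\Gamma_p[b]=\frac1t\,p\,\mathcal E(p^\perp bp^\perp)\,p .$$
By \eqref{eq:ptrace}, $\|g_p\|\le C\beta/(tn)\le C/\sqrt n$. Hence $h_p:=(1-\kappa)p-g_p\ge\frac{1-\kappa_0}2p$.

Both legs of $\Gamma_p$ are traceless. So the expansion of $t^{-1}R_pg_pR_p^*=t^{-2}G\,\Gamma_p[b]\,G^*$ again consists of reduced words. The invariant tensors in $\M_n^\circ\otimes\M_n^\circ$ form a line, and the functional $z\otimes z'\mapsto\tau(zz')$ takes the value $t(1-t)=t^2\gamma$ on $\Gamma_p$ and the value $\gamma$ on $a\otimes a$. Therefore $t^{-2}\int\Gamma_p\,dp=\int a\otimes a\,dp$, and the term of degree one averages to $\int aba\,dp$.

In degree $j\ge2$ there are $j$ terms. Their tensors are $K=t^{-2}\int a^{\otimes i}\otimes\Gamma_p\otimes a^{\otimes(j-1-i)}dp$, for $0\le i<j$. We have
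$$0\le\langle\Gamma_p,\Gamma_q\rangle=n^{-2}\tau(pq)\tau(p^\perp q^\perp)\le n^{-2}\tau(pq)=n^{-2}t^2(1+\gamma u).$$
Using $t^{-2}\le Cn\gamma$, we obtain
$$\|K\|_2^2\le t^{-2}n^{-2}\gamma^{j-1}\,\mathbb E\big(|u|+\gamma u^2\big)\le Ct^{-2}n^{-3}\gamma^{j-1}\le C\gamma^j/n^2 .$$
These terms therefore form a remainder. Subtracting from \eqref{eq:main-term}, we find that the left side of \eqref{eq:resolution} equals $1+E_0$, with $\nu(E_0)\le C/\sqrt n$.

\smallskip\noindent\emph{Step 5: conclusion.} By \eqref{eq:tensors} and Schur's lemma,
$$\bar R=\int G(1+a)\,dp=1+\frac{\gamma}{n^2-1}\big(n^2\mathcal E(\phi)-\phi\big)+\text{remainder}.$$
By \eqref{eq:ptrace} and \eqref{eq:nu}, both $\gamma\|\mathcal E(\phi)\|$ and $\gamma\nu(\phi)/n^2$ are at most $C/\sqrt n$. So $\bar R=1+T+E_1$, where $T$ commutes with $\M_n$ and $\|T\|+\nu(E_1)\le1/2$. By Step 1, $\bar R$ is invertible and $\nu(\bar Ry)\ge\nu(y)/2$ for all $y$. Thus $E=\bar R^{-1}E_0(\bar R^*)^{-1}$ satisfies $\nu(E)\le4\nu(E_0)\le C/\sqrt n$.

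Finally, for $U\in\mathcal U_n$, consider the automorphism of $\A$ which is conjugation by $U$ on $\M_n$ and the identity on $\B$. It sends $R_p$ to $R_{p^U}$ and $h_p$ to $h_{p^U}$, so it fixes $E$. Hence $\|p^UEq^U\|=\|pEq\|$, and the left side of \eqref{eq:small} is at most $t\nu(E)$.
\end{proof}

\subsection{Absorbing the error}
We now return to matrices. Replace $x$ by $X_d$ in all the definitions above, keeping the scalars $\tau(\sqrt x),\varsigma,\kappa,t$ unchanged, taking $G_e=(1-a_e\phi)^{-1}$, and keeping the same notation. The identities \eqref{eq:range}, \eqref{eq:resolution} and $R_e=R_fM_{f,e}$ are algebraic, so they remain exact. By \eqref{eq:CM} and the remarks following it, the following holds for all large $d$. The inverses exist, the bound of Lemma \ref{lem:compare} and \eqref{eq:small} hold with a larger constant $C$, and $h_p\ge\frac{1-\kappa_0}3p$ for all $p$. We fix such a $d$.

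The next lemma is a quantitative form of the fact that a function $f(\zeta,\zeta')$, holomorphic in both variables, is determined by its values at the points $(\zeta,\bar\zeta)$. Here $\|\cdot\|_1$ is the trace norm.

\begin{lemma}\label{lem:decouple}
For $W\in\M_n\otimes\M_d$, put
$$\Theta=\sup_{p,q\in\Gr_k}\int_{\mathcal U_n}\|R_{q^U}^*WR_{p^U}\|_1\,dU,\qquad\Sigma=\int\|R_p^*WR_p\|_1\,dp .$$
Then $\Theta\le C\Sigma$.
\end{lemma}

\begin{proof}
Let $\Omega=\{\zeta\in\C:|\operatorname{Im}\zeta|<(\log\omega)/(2\pi)\}$. For every $\delta>0$ there is $C_\delta$, depending only on $\delta$ and $\omega$, such that every bounded holomorphic function $f$ from $\Omega^2$ to a Banach space satisfies
\begin{equation}\label{eq:montel}
\|f(0,1)\|\le\delta\sup_{\Omega^2}\|f\|+C_\delta\sup_{\zeta\in\Omega}\|f(\zeta,\bar\zeta)\| .
\end{equation}
By duality it is enough to consider scalar functions. If \eqref{eq:montel} failed for every $C_\delta$, Montel's theorem would produce a holomorphic $f$ with $|f(0,1)|\ge\delta$ and $f(\zeta,\bar\zeta)\equiv0$. This is impossible, since the second condition forces all Taylor coefficients at the origin to vanish.

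Given $p,q\in\Gr_k$, choose a self-adjoint $H\in\M_n$ with $\|H\|\le\pi$ and $q=\exp(iH)p\exp(-iH)$. For $\zeta\in\Omega$, the idempotent $e(\zeta)=\exp(i\zeta H)p\exp(-i\zeta H)$ belongs to $\mathcal I$. Define
$$f(\zeta,\zeta')=\Big(U\mapsto R_{e(\overline{\zeta'})^U}^*\,W\,R_{e(\zeta)^U}\Big).$$
This is a holomorphic function on $\Omega^2$ with values in the $L^1$ space of matrix-valued functions on $\mathcal U_n$, for the trace norm. By Lemma \ref{lem:compare}, we may replace each idempotent by the orthogonal projection onto its range, at the cost of a constant factor. This gives $\|f(\zeta,\zeta')\|\le C_1\Theta$ and $\|f(\zeta,\bar\zeta)\|\le C_1\Sigma$, with $C_1=C_1(\varepsilon,L)$.

Apply \eqref{eq:montel} with $\delta=1/(2C_1)$, and take the supremum over $p$ and $q$. We get $\Theta\le\Theta/2+C\Sigma$. Since $\Theta$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
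Let $W_0\in\M_n\otimes\M_d$ be $k$-block-positive, and put $W=YW_0Y$. Since $Y^2$ is a positive multiple of $X_d$, it suffices by duality to show that $\Tr W\ge0$.

By \eqref{eq:range}, $R_p^*WR_p\ge0$ for every $p\in\Gr_k$. So \eqref{eq:resolution} gives
$$\Tr W+\Tr(W\bar RE\bar R^*)=\frac1t\int\Tr(R_p^*WR_p\,h_p)\,dp\ge\frac{1-\kappa_0}{3t}\,\Sigma .$$
On the other hand, since $R_p=R_pp$,
$$\Tr(W\bar RE\bar R^*)=\frac1{t^2}\iint\Tr\big(R_q^*WR_p\cdot pEq\big)\,dp\,dq .$$
Replace $(p,q)$ by $(p^U,q^U)$ and average over $U$. By \eqref{eq:small} and Lemma \ref{lem:decouple},
$$|\Tr(W\bar RE\bar R^*)|\le\frac{C\,\Theta}{t\sqrt n}\le\frac{C\,\Sigma}{t\sqrt n}.$$
Hence $\Tr W\ge t^{-1}\big(\frac{1-\kappa_0}3-\frac C{\sqrt n}\big)\Sigma\ge0$ as soon as $n\ge n_0(\varepsilon,L)$.
\end{proof}

Some restriction on the top of the spectrum is necessary. Fix $n$ and $B>n+1$, and let $\mu=(1-\theta)\delta_1+\theta\delta_B$. Then $F(\mu)\to1$ as $\theta\to0$. By \cite[Section 6]{Nec18}, the partial transpose of $X_d$ converges strongly to
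$$1+\frac{B-1}n\Big(\sum_{i\le n(n+1)/2}e_i-\sum_{i\le n(n-1)/2}f_i\Big),$$
where the $e_i$ and $f_i$ are free projections of trace $\theta$. The state $\tau(f_1\,\cdot)/\theta$ takes the value $1-\frac{B-1}n(1-(n+1)\theta)$ on this element, and this is negative for small $\theta$. So for every $n$ there are entangled ensembles with fidelity arbitrarily close to $1$.

\section{Random induced states}\label{sec:induced}

Up to normalization, an induced state with environment $\C^s$ is the Wishart matrix $X=s^{-1}\sum_{i\le s}g_ig_i^*$, where the $g_i$ are independent standard complex Gaussian vectors in $\C^n\otimes\C^d$. When $s/(nd)\to c$, it converges strongly to the Mar\v cenko--Pastur law $\mu_c$ of mean $1$ and variance $1/c$.

Theorem \ref{thm:main} thus gives the Schmidt number to leading order. For example, the Hilbert--Schmidt ensemble has $c=1$ and $\int\sqrt x\,d\mu_1=8/(3\pi)$. Its Schmidt number is therefore asymptotic to $(1-64/(9\pi^2))\,n\approx0.2795\,n$, when $d\to\infty$ and then $n\to\infty$. For separability, we obtain the following.

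\begin{corollary}\label{cor:wishart}
For every $n\ge2$ there is $c_n\in(0,\infty)$ with the following property. If $d\to\infty$ and $s/(nd)\to c>0$, then almost surely, for all large $d$, the induced state is entangled if $c<c_n$ and separable if $c>c_n$. Moreover,
$$\lim_{n\to\infty}\frac{c_n}n=\frac14 .$$
\end{corollary}

\begin{proof}
Put $\rho(c)=r_{n,1}(\mu_c)$. For $c\le2$, the limiting spectrum of the partial transpose meets $(-\infty,0)$ by \cite[Theorem 6.2]{BN13}, so $\rho(c)>0$. For large $c$, Corollary \ref{cor:simple} gives $\rho(c)<0$. To prove that $c_n$ exists, it therefore suffices to show that $2<c<c'$ and $\rho(c)\le0$ imply $\rho(c')<0$.

The density of $\mu_c$ is $c\sqrt{4/c-(x-1-1/c)^2}/(2\pi x)$, and the support of $\mu_{c'}$ lies in the interior of that of $\mu_c$. On the smaller support, the difference of the two densities has the sign of a quadratic polynomial. Hence the two distribution functions cross exactly once. Let $Q$ and $Q'$ be the quantile functions of $\mu_c$ and $\mu_{c'}$. Then $Q'-Q$ is continuous, has mean zero, changes sign once, and is positive at $0$ and negative at $1$. It follows that $\int_0^y(Q'-Q)\ge\eta\min(y,1-y)$ on $[0,1]$, for some $\eta>0$. Consequently $Q''=(1+\delta)Q'-\delta$ is majorized by $Q$ for some $\delta>0$.

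Let $D$ and $D''$ be the diagonal matrices whose entries are the averages of $Q$ and $Q''$ over $nd$ equal subintervals of $[0,1]$. Then $D''$ is a convex combination of permutations of $D$. By convexity, $\mathbb E\,r_1(VD''V^*)\le\mathbb E\,r_1(VDV^*)$, where $V$ is Haar distributed in $\mathcal U_{nd}$. Theorem \ref{thm:exact} and bounded convergence give $(1+\delta)\rho(c')+\delta\le\rho(c)\le0$. Thus $\rho(c')<0$.

As $c\to\infty$, the support of $\mu_c$ shrinks to $\{1\}$, and a Taylor expansion gives $1-F(\mu_c)\sim1/(4c)$. Applying Theorems \ref{thm:lower} and \ref{thm:upper}, with $k=1$ and $L=4$, at $c=(1\mp\varepsilon)n/4$ shows that $c_n\sim n/4$.
\end{proof}

We end with a statement which does not require $n$ to be fixed. In the balanced case, \cite{ASY14} places the separability threshold between constant multiples of $d^3$ and $d^3\log^2d$. The next result shows that the lower estimate gives the correct order.

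\begin{theorem}
If $2\le n\le d$ and $s\ge1300\,n^2d$, then a random induced state on $\C^n\otimes\C^d$ with environment $\C^s$ is separable with probability at least $1-2e^{-d}$.
\end{theorem}

\begin{proof}
Let $X$ be the Wishart matrix above, and put $\delta=1/(4n+2)\ge1/(5n)$. For unit vectors $v\in\C^n$ and $w\in\C^d$, the number $\langle v\otimes w,X\,v\otimes w\rangle$ is the average of $s$ independent standard exponential variables. By Chernoff's bound, it differs from $1$ by more than $\delta$ with probability at most $2e^{-s\delta^2/4}\le2e^{-13d}$.

Choose $1/8$-nets of the two unit spheres, of sizes at most $17^{2n}$ and $17^{2d}$. Since $17^{4d}\le e^{12d}$, the deviation is at most $\delta$ for all pairs of net points, with probability at least $1-2e^{-d}$. The norm of a self-adjoint matrix is at most $4/3$ times the maximum modulus of its quadratic form on a $1/8$-net. Applying this in each factor gives
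$$\sup_v\|(X-I)_v\|\le\frac{16}9\,\delta<\frac1{2n+1}.$$
By Lemma \ref{lem:linear}, $X$ is separable.
\end{proof}

\end{document}
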